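\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cAut}{\operatorname{cAut}}
\newcommand{\Age}{\operatorname{Age}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\acl}{\operatorname{acl}}
\newcommand{\qtp}{\operatorname{qtp}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ol}{\overline}
\newcommand{\Fraisse}{Fra\"\i{}ss\'e}

\title[Bounded freeness and universal constraint structures]{Bounded freeness and the existence of $\aleph_0$-categorical universal constraint structures}
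\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pech and Pech gave a sufficient condition for a \Fraisse{} class to admit an $\aleph_0$-categorical universal $T$-colored structure for every $\aleph_0$-categorical template $T$ from an ambient strict \Fraisse{} class. For finite relational signatures we give a condition that is necessary and sufficient, and that applies to arbitrary ages: the class must be the age of an oligomorphic structure, and it must be boundedly free in the ambient class.

If coproducts in the ambient class are disjoint, the same condition characterizes the existence of uncolored $\aleph_0$-categorical universal structures, once one unconstrained binary relation is admitted. Unary relations do not suffice for this.

For unrestricted templates the condition amounts to closure under disjoint unions and free amalgamation over algebraically closed sets. If the age of an oligomorphic structure fails it, then some oligomorphic template admits no countable universal structure at all.
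\end{abstract}
\maketitle

\section*{Introduction}
A structure is universal for a class if it belongs to the class and contains a copy of every member. The classical source of such structures is \Fraisse's theorem, but many natural classes lack the amalgamation property and still have a universal element, often an $\aleph_0$-categorical one. For graphs omitting finitely many connected subgraphs, Cherlin, Shelah and Shi \cite{CSS99} characterized the $\aleph_0$-categorical case by local finiteness of algebraic closure. They also showed that it is preserved when finitely many further connected graphs are forbidden homomorphically. Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{HN} constructed $\aleph_0$-categorical universal structures for classes defined by regular, possibly infinite, families of forbidden homomorphisms.

Pech and Pech \cite{PP12,PP13} prescribed a homomorphism instead of forbidding one. They fix an ambient class $\cU$ with canonical amalgams, a subclass $\cC$, and a template $T$ with age in $\cU$, and they consider the structures with age in $\cC$ that map to $T$. Their main theorem provides a universal one, which is oligomorphic if $T$ and the \Fraisse{} limit of $\cC$ are. Its hypothesis is that $\cC$ is a \Fraisse{} class closed under the canonical amalgams of $\cU$. Exact criteria were later found for universal \emph{homogeneous} retractions and polymorphisms of homogeneous structures \cite{PP13,PP15}. These remain within the setting of \Fraisse{} classes, and we know of no converse to the theorem on universal structures.

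In this paper we determine, for finite signatures, exactly which pairs $\cC\subseteq\cU$ have such universal colored structures. Neither amalgamation in $\cC$ nor closure under canonical amalgams is needed. Besides oligomorphy, what is needed is that two copies of a member of $\cC$ can be amalgamated over a set $A$ in such a way that all relations between them are already forced by $\cU$ through a set whose size is bounded in terms of $|A|$. We call this \emph{bounded freeness}.

In Section~\ref{s:main} we state the characterization, specialize it to unrestricted templates, and discuss examples. Section~\ref{s:supports} develops the basic properties of bounded freeness, and Section~\ref{s:generic} recalls how universal structures are obtained by counting types. Sufficiency is proved in Section~\ref{s:suff}. For necessity, we construct in Section~\ref{s:nec} two kinds of oligomorphic templates that detect a failure of bounded freeness. Section~\ref{s:end} assembles the proofs.

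\section{Preliminaries}
Throughout, $R$ is a finite relational signature. Structures are countable and may be empty. We use the same letter for a structure and its carrier, and we regard subsets as induced substructures. The quantifier-free type of a tuple $\bar a$ is denoted by $\qtp(\bar a)$. We put $R^+=R\cup\{E\}$, where $E$ is a new binary symbol. For a class $\cC$ of $R$-structures, $\cC^+$ is the class of all their expansions to $R^+$. An \emph{$R$-homomorphism} is a homomorphism of $R$-reducts, and likewise for embeddings.

\subsection*{Ages and oligomorphy.}
An \emph{age} is a class of the form $\Age(M)$, the class of all finite structures that embed into $M$. For a class $\cC$ of finite structures, $\ol\cC$ consists of the countable structures with age contained in $\cC$. The class of finite structures with a homomorphism to $T$ is $\CSP(T)$.

A structure is \emph{oligomorphic} if its automorphism group has finitely many orbits on $n$-tuples for every $n$, that is, if it is finite or $\aleph_0$-categorical. By K\"onig's lemma, an oligomorphic structure $M$ is universal for $\ol{\Age(M)}$, and every member of $\ol{\CSP(M)}$ has a homomorphism to $M$. A structure is \emph{weakly oligomorphic} if its endomorphism monoid has finitely many invariant relations of each arity. We only need the fact that such a structure is homomorphically equivalent to an oligomorphic substructure (see \cite[Sec.~3.1]{PP12}).

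If $M$ is oligomorphic and $A\subseteq M$ is finite, then $\acl(A)$ is the union of the finite orbits of the pointwise stabilizer of $A$. Its size is bounded in terms of $|A|$. We use Neumann's lemma \cite{Neu76} in the following form: if $S=\acl(S)$ is finite and $B,Z\subseteq M$ are finite, then some automorphism $g$ fixes $S$ pointwise and satisfies $g(B\setminus S)\cap Z=\emptyset$.

\subsection*{Constraint structures.}
Following \cite{PP12}, a \emph{$T$-colored structure in $\ol\cC$} is a pair $(N,u)$ with $N\in\ol\cC$ and a homomorphism $u:N\to T$. Embeddings of colored structures must preserve colors, and \emph{universal} refers to these embeddings. The group $\cAut(N,u)$ consists of all $f\in\Aut(N)$ such that $uf=\gamma u$ for some $\gamma\in\Aut(T)$.

\subsection*{Strict \Fraisse{} classes.}
A \Fraisse{} class $\cU$ is \emph{strict} if any two embeddings $Y\to X_1$, $Y\to X_2$ between members of $\cU$ have a pushout in the category $\ol\cU$ with homomorphisms. We call the pushout the \emph{canonical amalgam}, denote it by $X_1\oplus_YX_2$, and write $\iota_1,\iota_2$ for its two maps. An empty subscript is omitted.

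From now on $\cU$ is a strict \Fraisse{} class of $R$-structures, $F$ is its \Fraisse{} limit, and $\cC\subseteq\cU$ is an age. Since $R$ is finite, $F$ is oligomorphic.

\begin{lemma}\label{local}
Let $X_1,X_2\in\ol\cU$ have a common finite substructure $Y$. Then the pushout $X_1\oplus_YX_2$ exists, and $\iota_1,\iota_2$ are embeddings whose images cover it. If $Y\subseteq X_j'\subseteq X_j$ for $j=1,2$, then $\iota_1(X_1')\cup\iota_2(X_2')$ is the pushout $X_1'\oplus_YX_2'$.
\end{lemma}
\begin{proof}
Suppose first that $X_1,X_2$ are finite. The pushout maps to an amalgam in $\cU$, so the $\iota_j$ are embeddings. The universal property gives a retraction of the pushout onto the union of their images, and uniqueness makes this retraction the identity. Pasting pushouts, we have
\[X_1\oplus_YX_2=X_1\oplus_{X_1'}(X_1'\oplus_YX_2).\]
Thus $X_1'\oplus_YX_2$ embeds canonically into $X_1\oplus_YX_2$, and we may repeat this on the other side. For countable structures, take the union of the resulting chain of finite pushouts.
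\end{proof}

The two images may overlap in more than $Y$. If they are always disjoint when $Y=\emptyset$, we say that $\cU$ has \emph{disjoint coproducts}. This holds for free amalgamation classes, for posets and for equivalence relations. If $\cU$ is the class of all finite $R$-structures, the canonical amalgam is the free amalgam.

\section{Boundedly free classes}\label{s:main}
Our point of departure is the following result.
\begin{theorem}[{\cite[Thms.~3.6, 4.1, Prop.~4.5]{PP12}}]\label{PP}
Let $\cC$ be a \Fraisse{} class that is closed under the canonical amalgams of $\cU$, and let $T\in\ol\cU$. Then there is a universal $T$-colored structure $(U,u)$ in $\ol\cC$. If $T$ and the \Fraisse{} limit of $\cC$ are oligomorphic, then it can be chosen with $\cAut(U,u)$ oligomorphic, and $U$ is then an oligomorphic universal element of $\ol\cC\cap\ol{\CSP(T)}$.\qed
\end{theorem}
In \cite{PP12} the signature may be infinite; we do not treat that case. We weaken the hypothesis as follows.

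\begin{definition}
Let $N\in\ol\cC$ and let $A\subseteq N$ be finite. A \emph{double} of $N$ over $A$ is a triple $(D,e_1,e_2)$, where $D\in\ol\cC$ and $e_1,e_2:N\to D$ are embeddings that agree on $A$ and whose images cover $D$. A finite set $S\subseteq N$ \emph{supports $A$ in $N$} if there are such a double and a homomorphism
\[h:D\to N\oplus_SN\qquad\text{with } he_1=\iota_1,\ he_2=\iota_2.\]
The age $\cC$ is \emph{boundedly free in $\cU$} if there is a function $k:\mathbb N\to\mathbb N$ with $k(0)=0$ such that every subset $A$ of every $B\in\cC$ has a support of size at most $k(|A|)$ in $B$.
\end{definition}

The set $S=B$ is always a support, so the content of the definition lies in the bound. Under the hypothesis of Theorem~\ref{PP} one can take $S=A$ and $D=B\oplus_AB$.

\begin{theorem}\label{main}
Let $\cU$ be a strict \Fraisse{} class over a finite relational signature, and let $\cC\subseteq\cU$ be any age. The following are equivalent:
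\begin{enumerate}
\item $\cC$ is the age of an oligomorphic structure and is boundedly free in $\cU$.
\item For every $T\in\ol\cU$ there is a universal $T$-colored structure $(U,u)$ in $\ol\cC$, and if $T$ is oligomorphic, it can be chosen with $\cAut(U,u)$ oligomorphic.
\item For every oligomorphic $T\in\ol\cU$ there is a universal $T$-colored structure $(U,u)$ in $\ol\cC$ with $U$ oligomorphic.
\end{enumerate}
If $\cU$ has disjoint coproducts, then these are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
\item For every weakly oligomorphic $T\in\ol{\cU^+}$, the class $\ol{\cC^+}\cap\ol{\CSP(T)}$ has an oligomorphic universal element.
\end{enumerate}
\end{theorem}
The proof is completed in Section~\ref{s:end}. We first record the consequences that correspond to the remaining assertions of \cite[Thm.~3.6]{PP12}.

\begin{corollary}\label{uncolored}
Suppose that \textup{(1)} holds. Then $\ol\cC\cap\ol{\CSP(T)}$ has an oligomorphic universal element for every weakly oligomorphic $T\in\ol\cU$. Moreover, the coloring $u$ in \textup{(2)} is a retraction whenever $T\in\ol\cC$.
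\end{corollary}
\begin{proof}
For the first claim, replace $T$ by a homomorphically equivalent oligomorphic substructure and apply (2). For the second, embed $(T,\mathrm{id})$ into $(U,u)$.
\end{proof}

\subsection{Unrestricted templates}
When every structure is admitted as a template, bounded freeness has a familiar form, and its failure excludes universal structures altogether. The next theorem is also proved in Section~\ref{s:end}.

\begin{theorem}\label{free}
Let $\cU$ be the class of all finite $R$-structures, and let $\cC=\Age(M)$ with $M$ oligomorphic. Then $\cC$ is boundedly free in $\cU$ if and only if it is closed under disjoint unions and $M\oplus_SM\in\ol\cC$ for every finite $S=\acl(S)$. If this fails, then there is an oligomorphic $R^+$-structure $T$ such that $\ol{\cC^+}\cap\ol{\CSP(T)}$ has no universal element.
\end{theorem}

Call $\cC$ \emph{monotone} if it is closed under the operation of deleting from a structure all tuples that contain two given distinct points. Classes of graphs defined by forbidden subgraphs are monotone.

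\begin{corollary}\label{monotone}
Let $\cC$ be a monotone age closed under disjoint unions. If $\ol\cC$ has an oligomorphic universal element, then so does $\ol\cC\cap\ol{\CSP(T)}$ for every weakly oligomorphic $R$-structure $T$.
\end{corollary}
\begin{proof}
Let $M$ be the universal element, and let $S=\acl(S)\subseteq B\subseteq M$ be finite. Neumann's lemma gives an automorphism $g$ fixing $S$ pointwise with $g(B)\cap B=S$. By deleting tuples from $B\cup g(B)$ we obtain $B\oplus_SB\in\cC$. Now apply Theorem~\ref{free} and Corollary~\ref{uncolored}.
\end{proof}

This extends the preservation result of \cite[Thm.~5]{CSS99} to infinite families of forbidden subgraphs and to all weakly oligomorphic templates. It applies, for instance, to bowtie-free graphs, which have an $\aleph_0$-categorical universal graph \cite{CSS99,Kom99} but do not form a \Fraisse{} class.

\subsection{Examples}
The first example shows that Theorem~\ref{main} goes beyond Theorem~\ref{PP} even for \Fraisse{} classes.

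\begin{example}
Let $\cU$ consist of the finite sets with two equivalence relations $\theta\subseteq\eta$. Let $\cC$ be the \Fraisse{} class of those in which every $\eta$-class contains at most two $\theta$-classes. It is not closed under canonical amalgams, since these may produce a third $\theta$-class. Given $A\subseteq B\in\cC$, choose $S\supseteq A$ of size at most $2|A|$ that meets exactly those $\theta$-classes whose $\eta$-class meets $A$. Then $B\oplus_SB\in\cC$, so $\cC$ is boundedly free in $\cU$.
\end{example}

\begin{example}
The class of finite posets is boundedly free in itself, but not in the class of all finite structures with one binary relation. Indeed, let $B$ be a chain with $m$ points on each side of $a$, and let $|S|<m$. Choose $x<a<y$ with $x,y\notin S$. Then $e_1(x)<e_2(y)$ in every double over $\{a\}$, whereas $\iota_1(x)$ and $\iota_2(y)$ are unrelated in the free amalgam. By Theorem~\ref{free}, the restriction on templates in (4) cannot be dropped.
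\end{example}

The last example shows that the first assertion of Corollary~\ref{uncolored} does not imply (1), and that the binary symbol in (4) cannot be replaced by finitely many unary ones.

\begin{example}
Let $\cU$ consist of all finite structures with one binary relation and a fixed finite number of unary relations. Let $\cC$ consist of those whose binary relation is an equivalence. If $B$ is a single equivalence class, the only support of a point is $B$ itself. So $\cC$ is not boundedly free.

Call the set of unary relations satisfied by a point its label. Every equivalence class retracts onto a subset with one point for each label that occurs in it. Hence a member of $\ol\cC$ lies in $\ol{\CSP(T)}$ exactly when the label set of each class belongs to a certain finite family depending on $T$. Take infinitely many classes for each permitted label set, with infinitely many points of each label in the set. The result is an oligomorphic universal element of $\ol\cC\cap\ol{\CSP(T)}$.
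\end{example}

\section{Supports}\label{s:supports}
We also need supports that lie outside the given structure. Let $N\in\ol\cC$, let $A\subseteq N$ be finite, and let $v_1,v_2:N\to X$ be homomorphisms with $X\in\ol\cU$. A finite set $S\subseteq X$ \emph{links $v_1$ to $v_2$} over $A$ if there are a double $(D,e_1,e_2)$ of $N$ over $A$ and a homomorphism
\[h:D\to X\oplus_SX\qquad\text{with } he_1=\iota_1v_1,\ he_2=\iota_2v_2.\]
It \emph{supports} $v$ if it links $v$ to $v$. Thus $S$ supports $A$ in $N$ exactly when it supports the identity of $N$ over $A$. We omit ``over $A$'' when $A$ is clear. For $R^+$-structures these notions refer to the $R$-reducts.

\begin{lemma}\label{links}
Linking has the following properties.
\begin{enumerate}
\item[\textup{(L1)}] If $S$ links $v_1$ to $v_2$ and $w:X\to X'\in\ol\cU$ is a homomorphism, then every finite superset of $w(S)$ links $wv_1$ to $wv_2$.
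\item[\textup{(L2)}] Whether $S$ links $v_1$ to $v_2$ is unaffected by replacing $X$ with a substructure containing $v_1(N)\cup v_2(N)\cup S$.
\item[\textup{(L3)}] $S$ links $v_1$ to $v_2$ if and only if it links their restrictions to every finite $B$ with $A\subseteq B\subseteq N$.
\item[\textup{(L4)}] If some set links $v_1$ to $v_2$, then there are a double $(D,e_1,e_2)$ and a homomorphism $h:D\to X$ with $he_j=v_j$. Conversely, if these exist and $N$ is finite, then $v_1(N)\cup v_2(N)$ links $v_1$ to $v_2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $S'\supseteq w(S)$, the map $w$ induces a homomorphism $X\oplus_SX\to X'\oplus_{S'}X'$. This gives (L1), and (L2) follows from Lemma~\ref{local}. In (L3), one direction is restriction. The other is K\"onig's lemma, since a finite structure has finitely many doubles up to isomorphism and $h$ is determined by the double. For (L4), compose with the map $X\oplus_SX\to X$ that is the identity on both copies. For its converse, use $\iota_1h$.
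\end{proof}

In the rest of this section $\cC$ is boundedly free in $\cU$ with function $k$. Our aim is to find supports in infinite structures. Compactness alone does not give them, since the supports of larger and larger finite substructures might leave every finite set.

\begin{lemma}\label{many}
Let $A\subseteq B\in\cC$ and $t\ge0$. There are a set $Z\subseteq B$ with $|Z|\le t\,k(|A|)$, a structure $D\in\cC$, and embeddings $e_1,\dots,e_{2^t}:B\to D$ that agree on $A$ and cover $D$, with the following property. Whenever homomorphisms $w_1,\dots,w_{2^t}:B\to X\in\ol\cU$ agree on $Z$, there is a homomorphism $h:D\to X$ with $he_j=w_j$ for all $j$.
\end{lemma}
\begin{proof}
For $t=0$ take $Z=\emptyset$ and $D=B$. Given the data for $t$, choose a support $S$ of $e_1(A)$ in $D$ of size at most $k(|A|)$, witnessed by a double $(D',f_1,f_2)$. Write each point of $S$ as $e_j(b)$, and add this $b$ to $Z$. We use $D'$ and the embeddings $f_ie_j$. A family of $2^{t+1}$ homomorphisms agreeing on the enlarged set yields two homomorphisms $D\to X$ that agree on $S$. These induce a homomorphism on $D\oplus_SD$, and hence on $D'$.
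\end{proof}

\begin{proposition}\label{infinite}
Every finite subset $A$ of every $N\in\ol\cC$ has a support of size at most $k(|A|)$ in $N$.
\end{proposition}
\begin{proof}
Put $m=k(|A|)$. If $m=0$, apply (L3). Otherwise choose $t$ with $2^t>m$, regard $N$ as a substructure of $F$, and exhaust it by finite sets $A\subseteq B_1\subseteq B_2\subseteq\cdots$. Apply Lemma~\ref{many} to each $B_i$, and let $\bar z_i\in B_i^{tm}$ contain all points of the resulting set $Z$. After passing to a subsequence, we may assume that $\qtp(\bar b\bar z_i)$ is eventually constant for each $\bar b\in N^m$. There are finitely many eventual values. Choose a finite set $C$ with $A\subseteq C\subseteq N$ such that each of them is attained by a tuple from $C^m$.

Let $B$ be finite with $C\subseteq B\subseteq N$. We show that some tuple from $C^m$ supports $A$ in $B$. Choose $i$ so large that $B\subseteq B_i$ and that $\qtp(\bar b\bar z_i)$ has its eventual value for all $\bar b\in B^m$. Let $e_j:B_i\to D$ be the embeddings from Lemma~\ref{many}, and put $D'=\bigcup_je_j(B)$. The set $e_1(A)$ has a support in $D'$ of the form
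\[S=\{e_{j_1}(b_1),\dots,e_{j_m}(b_m)\},\qquad \bar b\in B^m.\]
Since $2^t>m$, there is an index $j_0\notin\{j_1,\dots,j_m\}$. By restricting the witnessing double, we see that $S$ supports $e_{j_0}:B\to D'$.

Choose $\bar c\in C^m$ with $\qtp(\bar c\bar z_i)=\qtp(\bar b\bar z_i)$, and choose $g\in\Aut(F)$ fixing $\bar z_i$ with $g(\bar b)=\bar c$. Lemma~\ref{many} gives $h:D\to F$ such that $he_{j_0}$ is the inclusion and $he_j$ is the restriction of $g$ for all $j\ne j_0$. Then $h(S)=\{c_1,\dots,c_m\}$. By (L1) and (L2), this set supports $A$ in $B$.

As $C^m$ is finite, a single $\bar c$ works for cofinally many $B$. By (L2) and (L3), it supports $A$ in $N$.
\end{proof}

\section{Generic structures}\label{s:generic}
The results of this section are a version of the classical criteria in terms of maximal existential types; see Pouzet \cite{Pou72}, Simmons \cite{Sim76}, and also \cite[Thm.~2]{CSS99} and \cite{BHM12}. We include a proof because colored structures over an infinite template do not form an elementary class.

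Let $\cK$ be a class of finite structures over a countable relational signature, closed under isomorphisms and substructures, with countably many isomorphism types. Assume that for $B_1,B_2\in\cK$ only finitely many members of $\cK$, up to isomorphism, are the union of a copy of $B_1$ and a copy of $B_2$. This is automatic for finite signatures. It also holds for $T$-colored structures over a finite signature, if each color is regarded as a unary predicate.

An \emph{$n$-pointed structure} is a pair $(N,\bar a)$ with $N\in\ol\cK$ and $\bar a\in N^n$, where $n\ge0$. Two of them are \emph{compatible} if both embed into a third. We call $U\in\ol\cK$ \emph{generic} if, for every tuple $\bar a$ from $U$, every pointed structure compatible with $(U,\bar a)$ embeds into $(U,\bar a)$.

\begin{proposition}\label{generic}
Suppose that, for every $n\ge0$, every family of pairwise incompatible $n$-pointed structures is countable. Then:
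\begin{enumerate}[\upshape(a)]
\item Every member of $\ol\cK$ embeds into a generic structure.
\item If $U,U'$ are generic and $(U,\bar a)$, $(U',\bar a')$ are compatible, then these pointed structures are isomorphic.
\item If all the families in the hypothesis are finite, then there are finitely many generic structures up to isomorphism, and they are oligomorphic.
\end{enumerate}
\end{proposition}
\begin{proof}
By the \emph{type} of $(N,\bar a)$ we mean the class of finite pointed structures that embed into it. If the type of one pointed structure is contained in that of another, then their finite parts are compatible. By K\"onig's lemma, so are the structures themselves. The union of a chain of types is directed and has countably many isomorphism types, so it is the type of the union of a chain of finite structures. Hence every type is contained in a maximal one. Treating one tuple at a time, we can therefore extend every member of $\ol\cK$ to a \emph{full} structure, that is, one in which all tuples have maximal types. Realizations of distinct maximal types are incompatible, so there are only countably many maximal types.

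Fix a maximal type of the empty tuple. Expand each full structure of this type by predicates naming the types of its tuples. Embeddings between full structures preserve these predicates. The finite substructures of the expansions have countably many isomorphism types. They also have the amalgamation property: two full structures can be amalgamated over tuples of the same type, and the amalgam can be extended to a full structure. Let $U$ be the \Fraisse{} limit.

Each of the expanded structures embeds into $U$, and by homogeneity a given tuple can be sent to any tuple carrying the same predicate. By maximality, the predicates of $U$ thus name the actual types in its reduct. If $(N,\bar b)$ is compatible with $(U,\bar a)$, extend a common extension to a full structure. There $\bar b$ has the type of $\bar a$ in $U$, so $(N,\bar b)$ embeds into $(U,\bar a)$. This proves (a).

For (b) we use back-and-forth. If $(U,\bar a)$ and $(U',\bar a')$ are compatible and $b\in U$, take an embedding $e:(U,\bar a)\to(U',\bar a')$. Then $(U,\bar ab)$ and $(U',\bar a'e(b))$ are compatible. The other direction is symmetric. Finally, (c) follows from (b).
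\end{proof}

\section{Universal constraint structures}\label{s:suff}
In this section $\cC=\Age(M)$, where $M$ is oligomorphic, and $\cC$ is boundedly free in $\cU$. Bounded freeness concerns two copies of the same structure. The main step is to deduce that different structures can be amalgamated as well, provided they share a finite amount of data.

\begin{proposition}\label{sorts}
Let $n\ge1$. There is a number $m$ such that to every pair $(N,\bar a)$ with $N\in\ol{\cC^+}$ and $\bar a\in N^n$ one can assign a tuple $\bar s\in N^m$ and one of finitely many \emph{sorts}, with the following property. Suppose that $(N,\bar a)$ and $(N',\bar a')$ have the same sort, that $T\in\ol{\cU^+}$, and that $u:N\to T$, $u':N'\to T$ are homomorphisms with $u(\bar s)=u'(\bar s')$. Then $(N,u,\bar a)$ and $(N',u',\bar a')$ are compatible as pointed $T$-colored structures in $\ol{\cC^+}$.
\end{proposition}
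\begin{proof}
Let $m=\max_{j\le n}k(j)$, let $r\ge2$ bound the arities in $R$, and assume $M\subseteq F$. Choose representatives of the orbits of $\Aut(M)$ on $M^n$. For each representative $\bar c$, use Proposition~\ref{infinite} to fix a support $Z$ of its set of entries in $M$. Fix also an enumeration $\bar z$ of $Z$ and a witnessing double $(\widehat D,f_1,f_2)$.

Given $(N,\bar a)$, choose $\bar s\in N^m$ whose set $S$ of entries supports the set of entries of $\bar a$. Let $(D,e_1,e_2)$ be a witnessing double of the $R$-reduct. We may assume that $D\subseteq M$ and that $e_1(\bar a)=e_2(\bar a)$ is one of the representatives $\bar c$. The sort of $(N,\bar a)$ consists of $\bar c$ and the set
\[\bigl\{\bigl(\qtp(\bar y\bar s),\ \qtp(e_2(\bar y)\bar z)\bigr)\bigm|\bar y\in N^r\bigr\}.\]
Here the first type is taken in the $R^+$-structure $N$ and the second in $M$. There are finitely many sorts.

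Let $(N',\bar a')$ have the same sort, and mark its data by primes. The $R$-embeddings
\[g=f_1e_1:N\to\widehat D,\qquad g'=f_2e_2':N'\to\widehat D\]
satisfy $g(\bar a)=g'(\bar a')$. We show that they amalgamate the two colored structures.

Let $\varphi$ be a conjunction of atomic $R$-formulas, equalities included. Suppose that $\varphi(g(\bar x),g'(\bar y'))$ holds in $\widehat D$, where $\bar x$ is a tuple from $N$ and $\bar y'\in(N')^r$. Choose $\bar y\in N^r$ that contributes the same pair of types to the sort as $\bar y'$. Since $\widehat D$ maps to $M\oplus_ZM$, we have
\[M\oplus_ZM\models\varphi\bigl(\iota_1e_1(\bar x),\iota_2e_2'(\bar y')\bigr).\]
Some automorphism of $F$ fixes $\bar z$ and sends $e_2'(\bar y')$ to $e_2(\bar y)$. Using the inclusion on the first copy of $M$ and this automorphism on the second, we obtain a homomorphism $M\oplus_ZM\to F$. Hence $\varphi(e_1(\bar x),e_2(\bar y))$ holds in $F$, and so in $D$. It follows that
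\begin{equation}\label{eq:key}
N\oplus_SN\models\varphi\bigl(\iota_1(\bar x),\iota_2(\bar y)\bigr).
\end{equation}

Let $Y\subseteq N$ be the set of entries of $\bar y\bar s$, and let $\psi:Y\to N'$ be the embedding $\bar y\bar s\mapsto\bar y'\bar s'$. By Lemma~\ref{local}, the formula in \eqref{eq:key} holds in $N\oplus_SY$. The maps $u$ and $u'\psi$ agree on $S$, so they induce an $R$-homomorphism $N\oplus_SY\to T$. Therefore
\[T\models\varphi\bigl(u(\bar x),u'(\bar y')\bigr).\]
Applied to equalities and to the relations in $R$, this shows that $u$ and $u'$ combine to a well-defined $R$-homomorphism $g(N)\cup g'(N')\to T$.

It remains to check that the two copies of $E$ agree on $g(N)\cap g'(N')$. Suppose that $g(x_i)=g'(y_i')$ for $i=1,2$, and let $\varphi$ express these equalities. Then \eqref{eq:key} gives $\iota_1(x_i)=\iota_2(y_i)$, and mapping both copies identically to $N$ gives $x_i=y_i$. So $(x_1,x_2)$ and $(y_1',y_2')$ have the same quantifier-free $R^+$-type. We may thus equip $g(N)\cup g'(N')$ with the union of the two copies of $E$, and we obtain the required amalgam.
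\end{proof}

\begin{proposition}\label{existence}
Let $T\in\ol{\cU^+}$, and assume that $E$ is empty in $T$ or that $\cU$ has disjoint coproducts. Then there is a universal $T$-colored structure $(U,u)$ in $\ol{\cC^+}$ such that $\cAut(U,u)$ is oligomorphic whenever $T$ is.
\end{proposition}
\begin{proof}
First, any two $T$-colored structures $(N,u)$, $(N',u')$ embed into a common one. By Proposition~\ref{infinite} and $k(0)=0$, there is a double $(D,f_1,f_2)$ witnessing that $\emptyset$ supports $\emptyset$ in $M$. Regard the reducts of $N,N'$ as substructures of $M$. By Lemma~\ref{local}, we obtain $R$-homomorphisms
\[f_1(N)\cup f_2(N')\to N\oplus N'\to T\]
whose composite extends both colorings. Either $E$ is empty in $N$ and $N'$, or their copies are disjoint. In both cases $E$ can be carried over.

For $n\ge1$, Proposition~\ref{sorts} shows that incompatible $n$-pointed colored structures differ in their sort or in the tuple $u(\bar s)\in T^m$. There are countably many possibilities for these data. So Proposition~\ref{generic} gives a generic colored structure $(U,u)$, and it is universal by the first paragraph.

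Now let $T$ be oligomorphic. Suppose that $(U,\bar a)$ and $(U,\bar a')$ have the same sort and that $\gamma u(\bar s)=u(\bar s')$ for some $\gamma\in\Aut(T)$. Recoloring by $\gamma$ is a symmetry of the class of colored structures, so $(U,\gamma u)$ is generic. The structures $(U,\gamma u,\bar a)$ and $(U,u,\bar a')$ are compatible by Proposition~\ref{sorts}, and hence isomorphic. An isomorphism between them is an element of $\cAut(U,u)$ that sends $\bar a$ to $\bar a'$. As there are finitely many sorts and finitely many orbits on $T^m$, the group $\cAut(U,u)$ has finitely many orbits on $U^n$.
\end{proof}

\section{Templates that exclude small supports}\label{s:nec}
We return to an arbitrary age $\cC\subseteq\cU$. The following notion lets us treat the colored and the uncolored problem together.

\begin{definition}
A \emph{host} for $T\in\ol{\cU^+}$ is a structure $U\in\ol\cC$ with an $R$-homomorphism $u:U\to T$ such that every $N\in\ol{\cC^+}$ that maps homomorphically to $T$ has an $R$-embedding $e:N\to U$ for which $ue$ is an $R^+$-homomorphism.
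\end{definition}

A universal colored structure in $\ol\cC$ over the $R$-reduct of $T$ is a host. If $T$ is oligomorphic, a universal element of $\ol{\cC^+}\cap\ol{\CSP(T)}$ also gives a host: take its $R$-reduct together with any of its $R^+$-homomorphisms to $T$.

Our templates are obtained by forbidding small linking sets. We use $E$ to build an antichain of digraphs in which any two points are adjacent, in the manner of Henson \cite{Hen72}. Oligomorphy follows because only finitely much information passes through a cut of given size. This is also the idea behind the regular families of \cite{HN}.

\subsection{Markings and amalgams}
Let $N\in\ol\cC$ be linearly ordered, in order type at most $\omega$, and partitioned into finite intervals, called \emph{blocks}, of pairwise distinct sizes, all at least $6$. Let $E$ contain all pairs $(x,y)$ with $x<y$. In addition, let it contain $(y,x)$ whenever $x<y$ are consecutive in a block or are the first and last points of a block. We call the resulting member of $\ol{\cC^+}$ a \emph{marked} structure.

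\begin{lemma}\label{rigid}
A homomorphism between marked structures maps every block, in an order-preserving way, onto a block of the same size.
\end{lemma}
\begin{proof}
The relation $E$ is irreflexive and joins any two distinct points, so the homomorphism is injective. The symmetric part of $E$ is a disjoint union of cycles, one on each block. Hence a block $\{1,\dots,c\}$ is mapped onto a block of the same size by an isomorphism of cycles. This isomorphism preserves the directed chords. The numbers of chords leaving $1,2,\dots,c$ are
\[c-3,\ c-3,\ c-4,\ c-5,\ \dots,\ 1,\ 0,\ 0.\]
As $c\ge6$, the values at $3$ and $4$ occur only once. So two adjacent positions of the cycle are preserved, and hence all positions are.
\end{proof}

Let $X_1,X_2\in\ol{\cU^+}$ have a common finite substructure $Y$. We call them \emph{$q$-similar over $Y$} if for every $W\subseteq X_2$ with $|W|\le q$ the structure $Y\cup W$ embeds into $X_1$ over $Y$, and vice versa. There are finitely many quantifier-free types of length $n+q$. Hence, for any $q$, every infinite family of $n$-pointed structures contains two that are $q$-similar once their distinguished tuples are identified.

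\begin{lemma}\label{similar}
Let $X_1,X_2$ be $q$-similar over $Y$, where $q\ge\max(2,|Y|)$. Let $X$ be the canonical amalgam of their $R$-reducts over $Y$, equipped with the union of the two relations $E$. Then:
\begin{enumerate}[\upshape(a)]
\item For $W\subseteq X_2$ with $|W|\le q$, there is an $R$-homomorphism $\rho:X_1\cup W\to X_1$ that fixes $X_1$ pointwise and restricts to an $R^+$-embedding of $Y\cup W\subseteq X_2$.
\item $X_1$ and $X_2$ are substructures of $X$, and every homomorphic image of a marked structure in $X$ lies in one of them.
\item If $S\subseteq X$ links two homomorphisms with images in $X_1$, then they are linked in $X_1$ by a set of size at most $|S|$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By Lemma~\ref{local}, $X_1\cup W=X_1\oplus_Y(Y\cup W)$ as an $R$-structure. Combine the identity of $X_1$ with an embedding given by similarity.

(b) Applying (a) to sets $W$ of at most two points of $X_1\cap X_2$ shows that the two relations $E$ agree on the intersection. The second claim holds because no $E$-edge joins $X_1\setminus X_2$ and $X_2\setminus X_1$.

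(c) If $|S\setminus X_1|<|Y|$, apply (a) with $W=S\setminus X_1$, and use (L2) and (L1). Otherwise $S'=(S\cap X_1)\cup Y$ has size at most $|S|$. Form the $R$-structures
\[P=X_1\oplus_{S'}X_1,\qquad Q=P\oplus_YX_2.\]
Each of the two canonical maps $X_1\to P$ combines with the canonical map $X_2\to Q$ to a homomorphism $X\to Q$. These two homomorphisms agree on $S'\cup X_2\supseteq S$, so they induce a homomorphism $X\oplus_SX\to Q$. Compose it with a homomorphism $D\to X\oplus_SX$ that witnesses the link. The composite has its image in $P$, and it witnesses that $S'$ links the two given maps in $X_1$.
\end{proof}

\subsection{Two constructions}
The first construction applies when small supports are missing even from a surrounding structure.

\begin{proposition}\label{nohost}
Let $N\in\ol\cC$ and let $A\subseteq N$ be finite. Suppose that for every $m$ there is a finite $B$ with $A\subseteq B\subseteq N$ whose inclusion into $N$ has no support of size at most $m$. Then some oligomorphic $T\in\ol{\cU^+}$ has no host.
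\end{proposition}
\begin{proof}
Such a set $B$ has more than $m$ points by (L4), and it may be enlarged by (L3). We can therefore exhaust $N$ by finite sets $\emptyset=N_0\subseteq N_1\subseteq\cdots$ with $A\subseteq N_1$, such that for $m\ge1$ the inclusion $N_m\to N$ has no support of size at most $m$, and
\[|N_m\setminus N_{m-1}|=2c_m+1,\qquad c_1\ge6,\qquad c_{m+1}>2c_m+1.\]
Order $N$ so that every $N_m$ is an initial segment. For a $0$--$1$ sequence $\alpha=(\alpha_m)_{m\ge1}$, define a marking $N^\alpha$ of $N$ as follows. If $\alpha_m=0$, then $N_m\setminus N_{m-1}$ is one block. If $\alpha_m=1$, it consists of a block of size $c_m$ followed by one of size $c_m+1$. A sequence $\sigma$ of length $m$ defines a marking $N^\sigma$ of $N_m$ in the same way.

Call $X\in\ol{\cU^+}$ \emph{admissible} if, for all $m\ge1$, all $\sigma,\tau$ of length $m$, and all homomorphisms $v_1:N^\sigma\to X$, $v_2:N^\tau\to X$, the following hold:
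\begin{enumerate}
\item[(K1)] no set of size at most $m$ links $v_1$ to $v_2$;
\item[(K2)] if $\sigma\ne\tau$, then no set links $v_1$ to $v_2$.
\end{enumerate}
Let $\cK$ be the class of finite admissible structures. By (L2), $\ol\cK$ is the class of all admissible structures. By Lemma~\ref{rigid}, a homomorphism $N^\sigma\to N^\alpha$ exists only if $\sigma$ is an initial segment of $\alpha$, and it is then the inclusion. So every $N^\alpha$ is admissible.

We claim that $\ol\cK$ has no infinite family of pairwise incompatible $n$-pointed structures. Put $l=n+1$ and $q=|N_l|+l$. It suffices to show that if $X_1,X_2$ are admissible and $q$-similar over $Y$, with $|Y|\le n$, then the structure $X$ of Lemma~\ref{similar} is admissible.

Suppose that $S\subseteq X$ links $v_1:N^\sigma\to X$ to $v_2:N^\tau\to X$ in violation of (K1) or (K2), where $\sigma,\tau$ have length $m$. By Lemma~\ref{similar}(b), each image lies in $X_1$ or in $X_2$. By Lemma~\ref{similar}(c), they cannot lie in the same one. So we may assume that $v_1$ maps into $X_1$ and $v_2$ into $X_2$.

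Suppose that $m\le l$. If (K1) is violated, then $|S|\le l$. If (K2) is violated, then (L4) allows us to take $S=v_1(N_m)\cup v_2(N_m)$. In either case $W=v_2(N_m)\cup(S\setminus X_1)$ has at most $q$ points. Let $\rho$ be as in Lemma~\ref{similar}(a). Then $\rho v_2$ is an $R^+$-homomorphism, and $\rho(S)$ links $v_1$ to $\rho v_2$. This is a violation in $X_1$.

Suppose that $m>l$. Let $v_1',v_2'$ be the restrictions of $v_1,v_2$ to $N_l$. Put $W=v_2(N_l)$, and again take $\rho$ from Lemma~\ref{similar}(a). By (L3) and (L4), there are a double $(D,e_1,e_2)$ of $N_l$ and a homomorphism $h:D\to X_1\cup W$ with $he_j=v_j'$. The maps $\iota_1$ on $X_1$ and $\iota_2\rho$ on $Y\cup W$ induce an $R$-homomorphism
\[X_1\cup W=X_1\oplus_Y(Y\cup W)\longrightarrow X_1\oplus_YX_1.\]
Composing it with $h$, we see that $Y$ links $v_1'$ to $\rho v_2'$ in $X_1$. Since $|Y|\le l$, this violates (K1). The claim is proved.

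By Proposition~\ref{generic}, there is an oligomorphic admissible structure $T$ into which uncountably many $N^\alpha$ embed. Suppose that $(U,u)$ is a host for $T$, with embeddings $e_\alpha$ for these $N^\alpha$. As $U$ is countable, there are $\alpha\ne\beta$ such that $e_\alpha$ and $e_\beta$ agree on $A$. Choose $m$ with $\alpha_m\ne\beta_m$. Then $e_\alpha(N_m)\cup e_\beta(N_m)$ is a double of $N_m$, and $u$ maps it to $T$. By (L4), the restrictions of $ue_\alpha$ and $ue_\beta$ to $N_m$ are linked. This contradicts (K2).
\end{proof}

A subset of $B$ may lack a small support in $B$ and still acquire one in an extension of $B$. The second construction produces a template that rules out such extensions.

\begin{proposition}\label{bounded}
Suppose that every oligomorphic $T\in\ol{\cU^+}$ has an oligomorphic host. Then for every $n$ there is a number $k(n)$ such that every $n$-element subset of every $B\in\cC$ has a support of size at most $k(n)$ in $B$.
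\end{proposition}
\begin{proof}
Suppose not. For each $i$ choose $A_i\subseteq B_i\in\cC$ with $|A_i|=n$ such that $A_i$ has no support of size at most $i$ in $B_i$. Then $|B_i|>i$. So there is an infinite set $I$ such that the sizes $|B_i|$, for $i\in I$, are distinct and at least $6$. Let $B_i^*$ be a marking of $B_i$ with a single block.

Consider the structures $X\in\ol{\cU^+}$ such that, for all $i\in I$, no homomorphism $B_i^*\to X$ has a support of size at most $i$ over $A_i$. By (L2), they form a class $\ol\cK$. By Lemma~\ref{rigid}, the only homomorphisms between the $B_i^*$ are the identities, so all $B_i^*$ belong to $\cK$. By Lemma~\ref{similar}(b) and (c), $\ol\cK$ is closed under the amalgams of that lemma. Hence it has no infinite family of pairwise incompatible pointed structures with tuples of a fixed length. Proposition~\ref{generic} gives an oligomorphic $T\in\ol\cK$ into which infinitely many $B_i^*$ embed.

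Let $(U,u)$ be an oligomorphic host for $T$, with embeddings $e_i:B_i\to U$ for these $i$. The map $ue_i$ is a homomorphism $B_i^*\to T$. By (L1), $e_i$ therefore has no support of size at most $i$ in $U$. This remains true when $e_i$ is composed with an automorphism of $U$. As $U$ is oligomorphic, we may thus assume that $e_i(A_i)$ is the same set $A$ for infinitely many $i$. Now $U$ and $A$ satisfy the hypothesis of Proposition~\ref{nohost}, so some oligomorphic template has no host. This is a contradiction.
\end{proof}

Finally, the requirement $k(0)=0$ comes from joint embedding.

\begin{lemma}\label{empty}
Suppose that $\cU$ has disjoint coproducts and that $\cC^+\cap\CSP(T)$ has the joint embedding property for every $T\in\cU^+$. Then $\emptyset$ supports $\emptyset$ in every $B\in\cC$.
\end{lemma}
\begin{proof}
We may assume that $\cC$ has a nonempty member. If $\cC$ had a largest member $C$, its expansions by $E=\emptyset$ and $E=C^2$ would both map to the second expansion, but would have no joint embedding in $\cC^+$. So $\cC$ has arbitrarily large members. By (L2) and (L3), we may enlarge $B$ and assume $|B|=2c+1$ with $c\ge6$.

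Let $B^1$ be a marking of $B$ with one block, and let $B^2$ be a marking with blocks of sizes $c$ and $c+1$. Let $T$ be $B\oplus B$, with these markings on the two disjoint copies. By hypothesis there are $D\in\cC^+$, embeddings $e_j:B^j\to D$, which we may take to cover $D$, and a homomorphism $h:D\to T$. No $E$-edge joins the two copies in $T$, so the image of $he_j$ lies in one of them. Lemma~\ref{rigid} now gives $he_j=\iota_j$.
\end{proof}

\section{The remaining proofs}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
($1\Rightarrow2$) Expand $T$ by the empty relation $E$ and apply Proposition~\ref{existence}. The colored structures over this expansion are just the $T$-colored structures in $\ol\cC$.

($2\Rightarrow3$) This holds because $\cAut(U,u)\le\Aut(U)$.

($1\Rightarrow4$) Replace $T$ by a homomorphically equivalent oligomorphic substructure, and apply Proposition~\ref{existence}. Every member of $\ol{\cC^+}\cap\ol{\CSP(T)}$ has a $T$-coloring, so it embeds into $U$.

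($3\Rightarrow1$) and ($4\Rightarrow1$) Under either hypothesis, every oligomorphic $T\in\ol{\cU^+}$ has an oligomorphic host. A host for $F$, expanded by the empty relation, has age $\cC$. So $\cC$ is the age of an oligomorphic structure. Proposition~\ref{bounded} gives the bounds $k(n)$ for $n\ge1$.

It remains to see that $\emptyset$ supports $\emptyset$ in every $B\in\cC$. Under (4), this is Lemma~\ref{empty}. Under (3), take $T=B\oplus B$, and embed $(B,\iota_1)$ and $(B,\iota_2)$ into the universal colored structure $(U,u)$. The union of the two images is a double of $B$, and $u$ restricts to the required homomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{free}]
Canonical amalgams are now free amalgams. In particular, for finite $B,S\subseteq M$, the two copies of $B$ in $M\oplus_SM$ induce the structure
\begin{equation}\label{eq:free}
\iota_1(B)\cup\iota_2(B)\cong B\oplus_{S\cap B}B.
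\end{equation}
Moreover, $\emptyset$ supports $\emptyset$ in $B$ exactly when the disjoint union of two copies of $B$ lies in $\cC$. Since $\cC$ is an age, this holds for all $B\in\cC$ exactly when $\cC$ is closed under disjoint unions.

Suppose that the stated condition holds. For finite $A\subseteq B\subseteq M$, put $S=\acl(A)$. By \eqref{eq:free}, $B\oplus_{S\cap B}B\in\cC$, so $S\cap B$ supports $A$ in $B$. Its size is bounded in terms of $|A|$. Thus $\cC$ is boundedly free.

Conversely, let $\cC$ be boundedly free, and let $S=\acl(S)$ be finite. By Proposition~\ref{infinite}, $S$ has a support $Z$ in $M$, witnessed by a double $(D,e_1,e_2)$. Given a finite $B$ with $S\subseteq B\subseteq M$, Neumann's lemma yields an automorphism $g$ that fixes $S$ pointwise and moves $B\setminus S$ off $Z$. For $x,y\in g(B\setminus S)$, the points $\iota_1(x)$ and $\iota_2(y)$ of $M\oplus_ZM$ are distinct and occur in no common tuple of a relation. The same is then true of $e_1(x)$ and $e_2(y)$ in $D$. So $e_1g(B)\cup e_2g(B)$ is a copy of $B\oplus_SB$. Since $B$ was arbitrary, $M\oplus_SM\in\ol\cC$.

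Finally, suppose that $\cC$ is not boundedly free. If $\emptyset$ fails to support $\emptyset$ in some member, then Lemma~\ref{empty} gives a finite template for which even joint embedding fails. Otherwise there are $n$ and finite sets $A_i\subseteq B_i\subseteq M$ with $|A_i|=n$ such that $A_i$ has no support of size at most $i$ in $B_i$. After passing to a subsequence and applying automorphisms, we may assume that all $A_i$ equal one set $A$. By \eqref{eq:free}, if $S$ supports the inclusion $B_i\to M$, then $S\cap B_i$ supports $A$ in $B_i$, so $|S|>i$. Proposition~\ref{nohost} gives an oligomorphic $T$ without a host, and $\ol{\cC^+}\cap\ol{\CSP(T)}$ has no universal element.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHM12}
M.~Bodirsky, M.~Hils, and B.~Martin.
On the scope of the universal-algebraic approach to constraint satisfaction.
\emph{Log. Methods Comput. Sci.}, 8(3:13):1--30, 2012.

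\bibitem{CSS99}
G.~Cherlin, S.~Shelah, and N.~Shi.
Universal graphs with forbidden subgraphs and algebraic closure.
\emph{Adv. in Appl. Math.}, 22:454--491, 1999.

\bibitem{Hen72}
C.~W. Henson.
Countable homogeneous relational structures and $\aleph_0$-categorical theories.
\emph{J. Symbolic Logic}, 37:494--500, 1972.

\bibitem{HN}
J.~Hubi\v{c}ka and J.~Ne\v{s}et\v{r}il.
Universal structures with forbidden homomorphisms.
arXiv:0907.4079.

\bibitem{Kom99}
P.~Komj\'ath.
Some remarks on universal graphs.
\emph{Discrete Math.}, 199:259--265, 1999.

\bibitem{Neu76}
P.~M. Neumann.
The structure of finitary permutation groups.
\emph{Arch. Math. (Basel)}, 27:3--17, 1976.

\bibitem{PP12}
C.~Pech and M.~Pech.
Universal homogeneous constraint structures and the hom-equivalence classes of weakly oligomorphic structures.
arXiv:1203.6086, 2012.

\bibitem{PP13}
C.~Pech and M.~Pech.
Universal homomorphisms, universal structures, and the polymorphism clones of homogeneous structures.
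arXiv:1302.5692, 2013.

\bibitem{PP15}
C.~Pech and M.~Pech.
Polymorphism clones of homogeneous structures (universal homogeneous polymorphisms and automatic homeomorphicity).
arXiv:1502.07769, 2015.

\bibitem{Pou72}
M.~Pouzet.
Mod\`ele universel d'une th\'eorie $n$-compl\`ete.
\emph{C. R. Acad. Sci. Paris S\'er. A}, 274, 1972.

\bibitem{Sim76}
H.~Simmons.
Large and small existentially closed structures.
\emph{J. Symbolic Logic}, 41:379--390, 1976.

\end{thebibliography}

\end{document}
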